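\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\OPT}{\mathit{OPT}}

\title{Dual Power Assignment via Turning a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{dual power assignment} problem, every node of a wireless network transmits at either low or high power, and the goal is to obtain a strongly connected communication graph with as few high-power nodes as possible. Abu-Affash, Carmi and Parush Tzur gave an $11/7$-approximation algorithm based on second Hamiltonian cycles, and Grimmer later improved the ratio to $3/2$.

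We give a short, self-contained proof of the ratio $3/2$, and hence of $11/7$. It rests on a single lemma, in which a greedily grown path is turned around, grown again, and closed into a cycle.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ wireless nodes in the plane. A \emph{power assignment} gives each node $u$ a range $r_u$, at cost $r_u^\alpha$ for a constant $\alpha>0$. Its \emph{communication graph} has a directed edge $(u,v)$ whenever $|uv|\le r_u$. A basic task is to make this graph strongly connected at the least total cost. When all ranges are allowed, a minimum spanning tree gives a $2$-approximation~\cite{ChenHuang}.

In the dual power assignment (DPA) problem, only two ranges $r_L<r_H$ are available. For $R\subseteq P$, let $G_R$ be the communication graph in which the nodes of $R$ have range $r_H$ and all others have range $r_L$. Call $R$ \emph{feasible} if $G_R$ is strongly connected. Assuming that $P$ is feasible, we seek a feasible set of minimum size, and denote this size by $\OPT$. The total cost is a nonnegative constant plus a positive multiple of $|R|$, so an approximation ratio for $|R|$ also holds for the cost.

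The problem is NP-hard~\cite{CarmiKatz,Rong}. Rong et al.~\cite{Rong} obtained the ratio $2$, Carmi and Katz~\cite{CarmiKatz} obtained $9/5$, and Chen et al.~\cite{Chen} obtained $7/4$. Calinescu~\cite{Calinescu} reached about $1.617$ by adapting the cycle contraction method of Khuller et al.~\cite{KRY95,KRY96}. Abu-Affash, Carmi and Parush Tzur~\cite{ACP} then proved the ratio $11/7$. They contract structures in a prescribed order of size and shape, analyze the contractions through second Hamiltonian cycles, and solve the remaining instance exactly. The best ratio we know of is $3/2$, due to Grimmer~\cite{Grimmer}.

\subsection{Our results}

We give a simpler proof that DPA has a polynomial-time $3/2$-approximation algorithm (Theorem~\ref{thm:main}). This implies the $11/7$ guarantee that is the main result of~\cite{ACP}, with a different algorithm. No earlier result is used in the proof.

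The closest work is Grimmer's~\cite{Grimmer}. The ratio is his, and so is the outline: contract repeatedly, and charge two disjoint cuts to each contraction. This way of counting goes back to Khuller and Vishkin~\cite{KV}. Like Grimmer, we use P\'osa's rotation of a path~\cite{Posa}, and we pay one node per contracted part, as in~\cite{CarmiKatz,Calinescu}. The difficulty lies in finding the contraction, and we simplify this step in two ways.

\begin{enumerate}
\item[(i)] Grimmer's path avoids \emph{leaves}, that is, vertices with only one neighbor. It yields a cycle with two special vertices, each of which may have many leaves attached, and a further case analysis must deal with these leaves. We let the path run into a leaf and turn around there. After the turn, leaves and non-leaves go through the same steps. The contracted structure is always a cycle with at most one attached leaf.
\item[(ii)] Grimmer reformulates the problem in terms of stars and contracts only \emph{perfect sets}, which no selected edge leaves. Producing these sets takes a separate expansion lemma. We ignore the extra edges, and work directly with a partition of the nodes.
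\end{enumerate}

\section{Turning a Path}\label{sec:turn}

Say that a node $u$ \emph{sees} a node $v$ if $|uv|\le r_H$. This relation is symmetric, and every node sees itself. A node or a set of nodes sees a set $S$ if it, or one of its members, sees a member of $S$.

Throughout this section, $P$ is partitioned into at least two nonempty parts, called \emph{clusters}. Two distinct clusters are \emph{neighbors} if they see each other. The resulting undirected \emph{cluster graph} is connected, since $G_P$ is strongly connected.

\begin{definition}
A family $\X$ of at least two clusters is {\bf contractible} if we can choose a {\bf representative} $q_C\in C$ for each $C\in\X$ so that the following digraph on $\X$ is strongly connected: there is an edge from $C$ to $D$ whenever $q_C$ sees $D$.
\end{definition}

\begin{definition}
The {\bf gates} of a cluster $A$ are the two nonempty sets
\[
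\Out(A)=\{u\in A: u \text{ sees } P\setminus A\},\qquad
\In(A)=\{u\in P\setminus A: u \text{ sees } A\}.
\]
A family $\X$ {\bf encloses} a gate if every cluster that the gate sees belongs to $\X$.
\end{definition}

Since nodes see themselves, an enclosed gate is contained in the union of $\X$.

\begin{lemma}\label{lem:turn}
There is a contractible family that encloses two disjoint gates.
\end{lemma}

\begin{proof}
Call a simple path $(C_1,\dots,C_m)$ in the cluster graph, with $m\ge2$, \emph{stuck} if it contains all neighbors of $C_m$. Its \emph{depth} is the least $i$ such that $C_i$ is a neighbor of $C_m$. Extending any edge greedily gives a stuck path. Given a stuck path of depth $i$, the three steps below produce either the required family or a stuck path of larger depth. The depth is less than $n$, so repeating them proves the lemma. Put $A=C_m$.

\medskip\noindent{\bf Turn.} Define a path $\Pi$ and a gate $Y$ as follows.
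\begin{enumerate}
\item[(a)] If $i<m-1$, let $\Pi=(C_1,\dots,C_i,C_m,C_{m-1},\dots,C_{i+1})$ and $Y=\Out(C_{i+1})$.
\item[(b)] If $i=m-1$, so that $C_i$ is the only neighbor of $A$, let $\Pi=(C_1,\dots,C_i)$ and $Y=\In(A)$.
\end{enumerate}

\noindent{\bf Extend.} While $Y$ sees a cluster $D\ne A$ that is not on $\Pi$, append $D$ to $\Pi$ and set $Y=\Out(D)$.

\medskip\noindent{\bf Close.} Write $\Pi=(D_1,\dots,D_\ell)$, and note that $Y\subseteq D_\ell$ and $D_\ell\neq A$. Let $j$ be the least index such that $Y$ sees $D_j$.

\medskip
Suppose that $j>i$. Then $\ell>i$, so $Y=\Out(D_\ell)$ and $Y$ sees every neighbor of $D_\ell$. Hence all these neighbors lie on $\Pi$, except possibly $A$. But in (a) the cluster $A$ lies on $\Pi$, and in (b) its only neighbor is $D_i\ne D_\ell$. Thus $\Pi$ is a stuck path of depth at least $j>i$.

Suppose now that $j\le i$, and let
\[
\X=\{D_j,\dots,D_\ell\}\cup\{A\}.
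\]
This family encloses $Y$, by the choice of $j$. It also encloses $\Out(A)$, because the neighbors of $A$ are among $C_i,\dots,C_{m-1}$, all of which lie on $\Pi$ at positions $i$ or later. The two gates are disjoint, since $D_\ell\ne A$.

It remains to choose representatives. For $j\le h<\ell$, take a node of $D_h$ that sees $D_{h+1}$. For $D_\ell$, take a node of $Y$ that sees $D_j$. This gives the cycle $D_j\to\dots\to D_\ell\to D_j$, which is a loop if $j=\ell$. In (a), the cycle contains $A$ and we are done. In (b), we can take the representative of $D_i$ from $\In(A)$: either $\ell=i$ and $Y=\In(A)$, or $D_{i+1}$ was appended because a node of $\In(A)$ sees it. Representing $A$ by any node of $\Out(A)$ then joins $A$ to $D_i$ in both directions. Hence $\X$ is contractible.
\end{proof}

\section{Dual Power Assignment}\label{sec:dpa}

The graph $G_\emptyset$ is symmetric, so no edge joins two of its strongly connected components. Let $c$ be the number of these components.

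\subsection{Approximation algorithm}

{\bf Initialization.} Set $R=\emptyset$, and take the components of $G_\emptyset$ as the clusters.

\smallskip\noindent
{\bf Round.} While there are at least two clusters, find a family $\X$ as in Lemma~\ref{lem:turn}, add its representatives to $R$, and replace the clusters of $\X$ by their union.

\medskip
If a representative $q_C\in R$ sees $D$, then $G_R$ has an edge from $C$ to $D$. By induction, every cluster therefore induces a strongly connected subgraph of $G_R$. The last cluster is $P$, so the final set $R$ is feasible.

\subsection{Time complexity}

Each round reduces the number of clusters, so there are fewer than $n$ rounds. A round runs the three steps of Lemma~\ref{lem:turn} fewer than $n$ times. Each run examines every pair of nodes $O(1)$ times, as does the construction of the first stuck path. The total time is $O(n^4)$.

\subsection{Approximation ratio}

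\begin{observation}\label{obs:gate}
In every round, every feasible set $R^*$ meets every gate.
\end{observation}

\begin{proof}
Let $A$ be a cluster. The graph $G_{R^*}$ has an edge leaving $A$ and an edge entering $A$, and their tails lie in $\Out(A)$ and $\In(A)$, respectively. Since $A$ is a union of components of $G_\emptyset$, neither edge belongs to $G_\emptyset$. So both tails are in $R^*$.
\end{proof}

\begin{theorem}\label{thm:main}
The algorithm computes, in polynomial time, a feasible set $R$ with
\[
|R|\le\tfrac32\,\OPT\le\tfrac{11}{7}\,\OPT .
\]
\end{theorem}

\begin{proof}
If $c=1$, then $R=\emptyset$. Assume that $c\ge2$, and let $t$ be the number of rounds. A round adds at most $|\X|$ nodes to $R$ and reduces the number of clusters by $|\X|-1$. Hence $|R|\le c-1+t$.

The gates $\Out(A)$ of the $c$ initial clusters are disjoint, so $c\le\OPT$ by Observation~\ref{obs:gate}.

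Next, consider the two gates that Lemma~\ref{lem:turn} provides in some round. After that round, their nodes see nothing outside their own cluster, and this remains true as clusters grow. A node of a gate always sees a cluster other than its own, so these nodes never belong to a gate again. The $2t$ gates provided over all rounds are therefore pairwise disjoint, and $2t\le\OPT$ by Observation~\ref{obs:gate}. Altogether,
\[
|R|\le c-1+t<\OPT+\tfrac12\,\OPT. \qedhere
\]
\end{proof}

\section{Application to SCSS}

The proof uses no geometry. It applies whenever the low-power and high-power links are given by two symmetric, reflexive relations, the first contained in the second.

One such case is the minimum strongly connected spanning subgraph (SCSS) problem in a symmetric, unweighted, strongly connected digraph $(V,E)$ with $|V|\ge2$. Take $P=E$. Link two edges at low power if they have the same tail, and in addition link $(u,v)$ with $(v,u)$ at high power. The components of $G_\emptyset$ correspond to the vertices of $V$. For $u\neq v$, the graph $G_R$ has an edge from the component of $u$ to that of $v$ exactly when $(u,v)\in R$. So $R$ is feasible if and only if $(V,R)$ is strongly connected.

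\begin{corollary}
The algorithm of Section~\ref{sec:dpa} is a $3/2$-approximation algorithm for SCSS in symmetric unweighted digraphs.
\end{corollary}

This ratio is not new, and Hajiaghayi and Yun~\cite{HY} recently went below $3/2$ for all unweighted digraphs. The corollary concerns our algorithm only. We do not reprove the bound of $35/23$ given in~\cite{ACP} for the algorithm of Khuller et al., and we do not address the conjecture on second Hamiltonian cycles posed there.

\begin{thebibliography}{99}

\bibitem{ACP}
A.~K. Abu-Affash, P.~Carmi, and A.~Parush Tzur.
Dual power assignment via second Hamiltonian cycle.
\emph{Journal of Computer and System Sciences}, 93:41--53, 2018. arXiv:1402.5783.

\bibitem{Calinescu}
G.~Calinescu.
1.61-approximation for min-power strong connectivity with two power levels.
\emph{Journal of Combinatorial Optimization}, doi:10.1007/s10878-014-9738-9.

\bibitem{CarmiKatz}
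P.~Carmi and M.~J. Katz.
Power assignment in radio networks with two power levels.
\emph{Algorithmica}, 47(2):183--201, 2007.

\bibitem{Chen}
J.-J. Chen, H.-I. Lu, T.-W. Kuo, C.-Y. Yang, and A.-C. Pang.
Dual power assignment for network connectivity in wireless sensor networks.
In \emph{IEEE GLOBECOM}, 2005.

\bibitem{ChenHuang}
W.-T. Chen and N.-F. Huang.
The strongly connecting problem on multihop packet radio networks.
\emph{IEEE Transactions on Communications}, 37(3):293--295, 1989.

\bibitem{Grimmer}
B.~Grimmer.
Dual-based approximation algorithms for cut-based network connectivity problems.
\emph{Algorithmica}, 80, 2018. arXiv:1508.05567.

\bibitem{HY}
M.~Hajiaghayi and C.~Yun.
Breaking the $3/2$ barrier for minimum strongly connected spanning subgraphs.
arXiv:2611.35563, 2026.

\bibitem{KRY95}
S.~Khuller, B.~Raghavachari, and N.~Young.
Approximating the minimum equivalent digraph.
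\emph{SIAM Journal on Computing}, 24(4):859--872, 1995.

\bibitem{KRY96}
S.~Khuller, B.~Raghavachari, and N.~Young.
On strongly connected digraphs with bounded cycle length.
\emph{Discrete Applied Mathematics}, 69(3):281--289, 1996.

\bibitem{KV}
S.~Khuller and U.~Vishkin.
Biconnectivity approximations and graph carvings.
\emph{Journal of the ACM}, 41(2):214--235, 1994.

\bibitem{Posa}
L.~P\'osa.
Hamiltonian circuits in random graphs.
\emph{Discrete Mathematics}, 14(4):359--364, 1976.

\bibitem{Rong}
Y.~Rong, H.~Choi, and H.-A. Choi.
Dual power management for network connectivity in wireless sensor networks.
In \emph{IPDPS}, 2004.

\end{thebibliography}

\end{document}
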